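\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{enumitem}
\numberwithin{equation}{section}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\I}{{\rm i}}
\newcommand{\D}{{\rm d}}
\newcommand{\E}{{\rm e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\real}{{\mathbb R}}
\newcommand{\integer}{{\mathbb Z}}
\newcommand{\proba}{{\mathbb P}}
\newcommand{\mean}{{\mathbb E}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Gg}{{\mathcal G}}
\newcommand{\Nn}{{\mathcal N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bi}{{\mathbf i}}
\newcommand{\bj}{{\mathbf j}}
\newcommand{\Proof}{\noindent{\bf Proof. }}
\newcommand{\Proofof}[1]{\noindent{\bf Proof of #1. }}
\newcommand{\finpro}{\hfill$\Box$\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
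\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Accuracy threshold for a quantum computer coupled to a free Boson
reservoir with slowly decaying correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a fault-tolerant quantum circuit whose qubits are coupled linearly
to a free Boson reservoir in a Gaussian state. The known threshold theorem for
this model requires the two-point function of the reservoir to be absolutely
integrable over space and time. We prove that this is needed for its imaginary
part only: the real part may decay as an arbitrarily small power. If the
coupling is energy conserving and the circuit is randomized by Pauli pulses,
then $q$-summability of the imaginary part for some $q<2$ is enough. For direct
two-qubit interactions decaying as $r^{-z}$ in dimension $D$, the same method
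gives a threshold for $z>D/2$, in place of the known $z>D$, and we show that
$D/2$ cannot be lowered.
\end{abstract}

\section{Introduction}

This paper concerns the reliability of a long quantum computation carried out
in contact with a free Boson reservoir. The qubits are driven by a
time-dependent Hamiltonian which executes an error correcting circuit, and they
are coupled linearly to the field operators. The coupling is weak, but it does
not decrease with the size of the circuit, and no Markov approximation is made.

The reservoir starts in a Gaussian state, for instance in equilibrium at
temperature $T\ge0$. We ask how fast its correlations must decay for there to
be an \emph{accuracy threshold}, that is, a fixed coupling strength below which
arbitrarily long computations can be made arbitrarily accurate with
polylogarithmic overhead.

The first threshold theorems \cite{AB,Ki,KLZ} dealt with Markovian noise. They
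were extended to environments with memory, coupled through bounded operators of
small norm, in \cite{TB,AGP}. Aharonov, Kitaev and Preskill \cite{AKP} allowed
for interactions between distant qubits, provided these are absolutely
summable; for a decay $r^{-z}$ in dimension $D$ this means $z>D$. Many-body
interactions are treated in \cite{P}. Field operators are unbounded and are not
covered by these results. For them, Ng and Preskill \cite{NP} proved a
threshold theorem under the condition that
\begin{equation}\label{eq-NP}
\max_{\text{gate}}\int_{u\,\in\,\text{gate}}\ \int_{v\,\in\,\text{circuit}}
\big|\langle\phi(u)\phi(v)\rangle\big|\quad\text{is small,}
\end{equation}
where the integrals run over qubits and times. This quantity diverges with the
size of the computation in standard models. One example is a sub-Ohmic
reservoir at $T>0$, whose noise spectrum behaves as $1/\omega^{a}$ with
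$0<a<1$. Another is a chain of qubits in a common massless field in three
dimensions.

Novais, Mucciolo and Baranger \cite{NMB} arrived at the same integrability
condition by a renormalization group argument, and read it as an upper critical
dimension. They left open whether there is a lower critical dimension, and
suggested, in view of \cite{AKP}, that the two may coincide. Beyond the
integrable range, the available bounds give only a limited accuracy \cite{FA},
and a loss of the threshold has been found or argued for in particular models
\cite{KF,HL,NC}.

We show that the threshold extends well beyond the integrable range. The real
part of the two-point function describes the fluctuations of the reservoir, and
it has no critical exponent at all: it suffices that it belong to $\ell^p$ for
some $p<\infty$. The imaginary part describes the field radiated by the qubits.
It has to be summable in general, but for energy conserving couplings and
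randomized circuits it only needs to belong to $\ell^q$ for some $q<2$. For
direct interactions between qubits and instantaneous gates we locate the
critical exponent, which is $z=D/2$. In these settings the two critical
dimensions of \cite{NMB} are therefore different.

Our starting point comes from the work of Joye, Merkli and Spehner \cite{JMS}
on adiabatic transitions in a two-level system. They use the fact that, as long
as the system follows an eigenspace of the coupling operator, the reservoir
evolves by an explicit Weyl operator, so that one can expand in the changes of
eigenspace and keep the coupling exact. We apply this representation to a whole
circuit. It shows that the field at each gate is displaced by a small amount,
uniformly in the history of the qubits. The gates which see a large field can
then be located from the initial state of the reservoir, and we expand in the
coupling at the remaining gates only.

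Two earlier results reach beyond integrable correlations in other ways.
Bomb\'{\i}n \cite{B} showed that single-shot error correction tolerates
arbitrary correlations in time for stochastic noise that is local in space. In
\cite{NMB} it is observed that echo pulses improve the scaling exponent when
each time derivative of the field gains decay; we assume nothing of this kind.
We also borrow three devices. Making field variables commute by adding an
auxiliary field goes back to \cite{AK}. Union bounds over embedded binary trees
are familiar from the percolation of Gaussian fields \cite{RS}. The conversion
of coherent errors into stochastic ones by random Pauli gates is taken from
\cite{Kn,WE}.

\section{Model and main results}

\subsection{The circuit}\label{sec-circuit}

A circuit is a finite collection of \emph{locations}. A location $x$ is a
preparation, a measurement, or a gate on one or two qubits, taken from a fixed
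finite universal set containing the identity. It occupies a time interval $I_x$
between consecutive integers, and simultaneous locations involve different
qubits. We fix an ideal circuit with $N$ locations, whose measurements all take
place at the end, and denote by $\pi(o)$ the probability of the outcome $o$.

We use the scheme of Aliferis, Gottesman and Preskill \cite{AGP}, based on the
seven-qubit code, with its usual conventions: fresh qubits are available, gates
may act on any pair of qubits, and classical processing is noiseless and
instantaneous. Encoding a circuit replaces each location $x$ by a
\emph{rectangle}, which consists of the encoded operation followed by error
correction on the outgoing code blocks. The \emph{extended rectangle} of $x$
also contains the error corrections on the incoming code blocks, which belong
to the rectangles of the immediate predecessors of $x$. A rectangle has at most
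$A_0$ locations, where $A_0$ is an absolute constant. None of its locations
both receives a qubit from another rectangle and passes a qubit to another
rectangle.

We encode $7k$ times. Thus $\Cc_{7k}$ is the ideal circuit, $\Cc_{j-1}$ is the
encoding of $\Cc_j$, and $\Lambda=\Cc_0$ is the physical circuit. With
$A=A_0^7$ we have $|\Lambda|\le NA^k$.

The finite-dimensional system space $\Hh_S$ contains all the qubits ever used,
each initially in the state in which it is to be prepared, and a noiseless
register. The gates are generated by a piecewise continuous Hamiltonian
$H_S(t)$, with one term for each gate in progress. A qubit is idle during its
preparation and measurement locations. At the end of the latter, an
instantaneous unitary copies the result to the register, where it is processed
and may control later gates. Let $R_o$ be the projection onto the register
states that are decoded as $o$.

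The only further property of the scheme that we use is the following known
result, called level reduction. See \cite{AGP}, which includes coherent sums of
faults, and the expositions \cite{Al,G}.

\begin{prop}[\cite{AGP}]\label{prop-AGP}
Each set $F_0\subset\Cc_0$ determines sets $F_j\subset\Cc_j$, $1\le j\le7k$,
with the following properties.
\begin{itemize}
\item[(i)] To each $x\in F_j$ one can assign two elements of $F_{j-1}$ in the
extended rectangle of $x$, in such a way that different $x$ receive disjoint
pairs.
\item[(ii)] Call $F_0$ \emph{good} if $F_{7k}=\emptyset$. Let
$\Gg\subset\Hh_S$ be the linear span of all final vectors obtained by choosing
a good set and inserting, during its locations, arbitrary operators on their
qubits. Then $\|R_ov\|^2=\pi(o)\|v\|^2$ for all $v\in\Gg$ and all $o$.
\end{itemize}
\end{prop}

In the terminology of these references, $F_j$ is the set of bad, possibly
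truncated, extended rectangles at level $j$.

\subsection{The model}

The reservoir space is the bosonic Fock space over a Hilbert space
$\mathfrak h$, with vacuum $\chi$. We write $\phi(f)=(a(f)+a^*(f))/\sqrt2$ and
$W(f)=\E^{\I\phi(f)}$, so that
\begin{gather}
[\phi(f),\phi(g)]=\I\,\im\langle f,g\rangle,\qquad
\langle\chi,\phi(f)\phi(g)\chi\rangle=\tfrac12\langle f,g\rangle,\nonumber\\
W(f)W(g)=\E^{-\frac\I2\im\langle f,g\rangle}W(f+g).\label{eq-Weyl}
\end{gather}
The reservoir is initially in the state $\chi$. Every centered Gaussian state
can be represented in this way, including thermal states and classical Gaussian
fields.

In the interaction picture with respect to the free dynamics of the
environment, the Hamiltonian is
\begin{equation}\label{eq-H}
H(t)=H_S(t)+\sum_{x\in\Lambda:\ t\in I_x}\Big(V_x(t)
+\sum_{a=1}^{d}B_{x,a}\otimes\phi\big(f_{x,a}(t)\big)\Big).
\end{equation}
The $B_{x,a}$ are self-adjoint operators on the qubits of $x$, normalized by
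$\sum_a\|B_{x,a}\|^2\le1$. They need not commute with each other or with
$H_S(t)$. The form factors $f_{x,a}:I_x\to\mathfrak h$ are continuous. The
bounded, self-adjoint and norm continuous operators $V_x(t)$ describe other
imperfections. They act on the qubits of $x$ and on an arbitrary further space
$\Hh_E$. The evolution is defined by its Dyson series, which converges on
vectors with finitely many bosons.

We denote by $\err$ the total variation distance between $\pi$ and the
distribution of the decoded outcome of the noisy circuit.

\subsection{Reservoir correlation functions}

For $x,y\in\Lambda$, let $\Gamma_{xy}$ and $C_{xy}$ be the operators from
$L^2(I_y;\real^d)$ to $L^2(I_x;\real^d)$ with kernels
\[
\tfrac12\re\langle f_{x,a}(t),f_{y,b}(t')\rangle\qquad\text{and}\qquad
\im\langle f_{x,a}(t),f_{y,b}(t')\rangle .
\]
The two-point function is $\Gamma+\frac\I2C$. We measure these operators in
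trace norm,
\begin{equation}\label{eq-gamma}
\gamma(x,y)=\|\Gamma_{xy}\|_1,\qquad\kappa(x,y)=\|C_{xy}\|_1 .
\end{equation}
A scalar kernel $K$ on $[0,1]^2$ which is $C^1$ in $t$ satisfies
\begin{equation}\label{eq-trace}
\|K\|_1\le\sup|K|+\sup|\partial_tK| ,
\end{equation}
because $K(t,t')=K(0,t')+\int_0^t\partial_uK(u,t')\,\D u$ is a rank one
operator plus a product of two Hilbert--Schmidt operators. For a symmetric
matrix $w$ with nonnegative entries we set
\[
|w|_p=\max_x\Big(\sum_yw(x,y)^p\Big)^{1/p},
\]
which is nonincreasing in $p$. Our assumptions involve a noise strength
$\eps>0$ and an exponent $1\le p<\infty$.

\begin{enumerate}[label=(A.\arabic*)]
\item\label{A1} $\|V_x(t)\|\le\eps$ for all $x$ and $t$.
\item\label{A2} $|\gamma|_p\le\eps^2$.
\item\label{A3} $|\kappa|_1\le\eps^2$.
\end{enumerate}

Nothing is assumed about stationarity or about the spatial arrangement of the
qubits.

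\subsection{Randomized circuits}\label{sec-random-model}

In our second model, all operations are instantaneous and occur at integer
times. During $I_x$ the qubits of $x$ are idle and exposed to the noise. A
\emph{cell} $c$ is a location together with one of its qubits, and $I_c$ is the
corresponding time interval. For each cell we draw independently and uniformly
one of the Pauli matrices $1,\sigma^1,\sigma^2,\sigma^3$, and apply it at the
beginning and at the end of the exposure. The noise is of one of two types.

\begin{enumerate}[label=(R.\arabic*)]
\item\label{R1} \emph{Energy conserving coupling to the reservoir:}
\[
H(t)=\sum_{c:\ t\in I_c}\sigma^3_c\otimes\phi(f_c(t)).
\]
Here $\gamma$ and $\kappa$ are defined by \eqref{eq-gamma}, with cells in place
of locations.
\item\label{R2} \emph{Direct interactions:}
\[
H(t)=\sum_{\{c,c'\}:\ t\in I_c=I_{c'}}\ \sum_{a,b=1}^3
J^{ab}_{cc'}(t)\,\sigma^a_c\sigma^b_{c'} ,
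\]
with $c\ne c'$ and real, piecewise continuous couplings. Here $\gamma=0$ and
$\kappa(c,c')=\sup_{t,a,b}|J^{ab}_{cc'}(t)|$, which is zero for equal or
non-simultaneous cells.
\end{enumerate}

The operations themselves may be faulty at a random set $F'$ of locations, with
$\proba(S\subset F')\le\eps^{|S|}$ for all $S\subset\Lambda$. At $x\in F'$ an
arbitrary unitary acts on $\Hh_E$ and the qubits of $x$, outside the pair of
Pauli pulses. These faults are independent of the pulses. In this model, $\err$
refers to the distribution of the outcome averaged over all the randomness.

\subsection{Main results}

Given $p$ and $k$, we set
\begin{equation}\label{eq-nu}
\nu=\lceil2p\rceil+1,\qquad h=\lfloor k/\nu\rfloor .
\end{equation}

\begin{thm}\label{thm-1}
There is an absolute constant $\eps_0>0$ with the following property. Let
$1\le p<\infty$, and suppose that the Hamiltonian \eqref{eq-H} satisfies
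\ref{A1}--\ref{A3} with $\eps\le\eps_0/\sqrt p$. Then, for every ideal circuit
with $N$ locations and every $k$,
\begin{equation}\label{eq-main}
\err\le2\Big(N\,2^{-2^h}\Big)^{1/2}.
\end{equation}
\end{thm}

\begin{thm}\label{thm-2}
Let $1\le q<2$ and $q/(2-q)\le p<\infty$. Consider a randomized circuit with
noise \ref{R1} or \ref{R2}, and suppose that $|\gamma|_p\le\eps^2$ and
$|\kappa|_q\le\eps^2$ with $\eps\le A^{-2\nu}/600$. Then
\[
\err\le2N\,2^{-2^h}.
\]
\end{thm}

In both theorems an accuracy $\delta\le1/2$ is reached with
$k=\nu\lceil\log_2\log_2(4N/\delta^2)\rceil$. The overhead $A^k$ is then
bounded by a power of $\log_2(4N/\delta^2)$ which depends on $p$ only.

In the next statement the coupling constant is $\lambda$, and thermal
reservoirs have any temperature $T\ge0$ and spectral density
$\lambda^2\omega^s\E^{-\omega/\omega_D}$. Each site carries at most one qubit
at a time, and sites may be reused.

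\begin{cor}\label{cor-examples}
There is a positive accuracy threshold in $\lambda$ in each of the following
cases, with $d$ fixed. In (i) and (ii) the model is \eqref{eq-H}, and in (iii)
and (iv) the circuit is randomized.
\begin{itemize}
\item[(i)] Each site has its own thermal reservoir, with any $s>0$.
\item[(ii)] The sites lie in $\integer^D$ and, for some $\alpha>0$, the kernels
of $\Gamma$ and $C$, together with their first time derivatives, are bounded by
$\lambda^2(1+\rho)^{-\alpha}$ and $\lambda^2(1+\rho)^{-D-1-\alpha}$
respectively, where $\rho$ is the distance in space-time.
\item[(iii)] The sites are the integer points of a line in $\real^3$, and are
coupled as in \ref{R1}, with a common isotropic form factor, to one thermal
field with dispersion $\omega=|\mathbf k|$ and $s>1/2$.
\item[(iv)] The sites lie in $\integer^D$ and interact as in \ref{R2}, with
couplings bounded by $\lambda r^{-z}$ at distance $r$, where $z>D/2$.
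\end{itemize}
\end{cor}

None of the three exponents in the theorems can be improved, except possibly to
$q=2$.

\begin{prop}\label{prop-sharp}
\begin{itemize}
\item[(i)] If $p=\infty$ in \ref{A2}, then for every $\eps>0$ there are a fixed
ideal circuit and noises satisfying \ref{A1}--\ref{A3} such that
$\liminf_{k\to\infty}\err>0$.
\item[(ii)] For every $q>1$ there are a fixed ideal circuit and noises of the
form \eqref{eq-H}, with $V_x=0$, such that $|\gamma|_q+|\kappa|_q\to0$ and
$\err\to1$ as $k\to\infty$.
\item[(iii)] Let $0<J_M\le1$ and $MJ_M^2/\ln M\to\infty$. There is a mixture of
one-step evolutions of type \ref{R2} on $M$ qubits, with all couplings bounded
by $J_M$, whose distance in diamond norm from the channel
\[
\mathcal T(\varrho)=2^{-M}\Big(1+\sum_{a=1}^3\tr(\varrho\,\Sigma^a)\,\Sigma^a\Big),
\qquad\Sigma^a=(\sigma^a)^{\otimes M},
\]
tends to zero as $M\to\infty$.
\end{itemize}
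\end{prop}

\begin{rmk}\rm
Since $\mathcal T(\varrho)\le4\cdot2^{-M}$, a measurement after $\mathcal T$
identifies one of $n$ equiprobable inputs with probability at most $4/n$. Thus
at most two bits stored in the qubits survive a single time step, whatever the
encoding. Part (iii) applies to $J_M=\eps^2M^{-1/q}$ with $q>2$. It also applies
to qubits filling a cube of side $R$ in $\integer^D$, with
$J_M=\lambda(\sqrt DR)^{-z}$ and $z<D/2$. Hence the exponent $D/2$ in
Corollary~\ref{cor-examples}(iv) is optimal.
\end{rmk}

\begin{rmk}\rm
The results compare with earlier ones as follows.
\begin{itemize}
\item[(i)] As regards decay, condition \eqref{eq-NP} corresponds to $p=1$ in
Theorem~\ref{thm-1}. It fails for large circuits in case (i) of the Corollary
when $s<1$ and $T>0$, and in case (iii). On the other hand, \eqref{eq-NP} is
less sensitive than our trace norms to the ultraviolet cut-off. We have made no
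effort to optimize constants.
\item[(ii)] The theorem of \cite{AKP}, for $z>D$, allows gates of finite
duration and pair interactions that act on an arbitrary environment. Our
extension to $z>D/2$ is for direct interactions and randomized circuits.
\item[(iii)] We do not decide the borderline $q=2$, or $z=D/2$. In particular,
a planar array in a common three-dimensional massless field is not covered.
\end{itemize}
\end{rmk}

\subsection{Organization of the paper}

Sections~\ref{sec-exact}--\ref{sec-large} contain the proof of
Theorem~\ref{thm-1}. In Section~\ref{sec-exact} we express the evolution
through Weyl operators and bound the error by two terms, see \eqref{eq-lead}.
The term coming from small fields is estimated in Section~\ref{sec-small}
(Proposition~\ref{prop-small}), and the one coming from large fields in
Section~\ref{sec-large} (Proposition~\ref{prop-large}). Theorem~\ref{thm-2} is
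proved in Section~\ref{sec-random}. Section~\ref{sec-examples} treats thermal
reservoirs and the counterexamples.

\section{Exact calculations and fault path expansion}\label{sec-exact}

Throughout Sections~\ref{sec-exact}--\ref{sec-large} we assume
\ref{A1}--\ref{A3} and set
\begin{equation}\label{eq-eta}
\eta=\frac1{4A^2},\qquad\eps_0=\frac{\eta}{\sqrt{180\ln A}} .
\end{equation}
In particular $\eps\le\eps_0/\sqrt p\le\eta/5$.

\subsection{Reduction to finitely many field operators}

Cut each unit time interval into $n$ equal slices. On a slice $J$, replace the
propagator by the product, in a fixed order, of the propagator of $H_S$, the
unitaries $\exp(-\I\int_JV_x(t)\D t)$, and the \emph{kicks}
\[
K_j=\E^{-\I B_j\otimes X_j},\qquad B_j=\frac{B_{x,a}}{\sqrt n},\qquad
X_j=\phi(f_j),\qquad f_j=\sqrt n\int_Jf_{x,a}(t)\,\D t ,
\]
indexed by $j=(x,a,J)$ with $J\subset I_x$. We write $j\in x$, and we call the
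last two kinds of factors the \emph{noise factors} of $x$. Let $U$ be the
product over all slices, with the instantaneous unitaries in their places.

Expand all exponentials and apply $U$ to the initial vector. For a fixed
circuit, the terms of total order $m$ are bounded by
$\mathrm{const}^m/\sqrt{m!}$ uniformly in $n$, and they converge as Riemann
sums to the $m$-th term of the Dyson series. So the final vector converges to
the true one as $n\to\infty$, and it suffices to prove \eqref{eq-main} for $U$,
with $n$ arbitrary.

The functions $\sqrt n\,1_J$ are orthonormal. Hence the real matrices defined
by $\langle\chi,X_iX_j\chi\rangle=\Gamma_{ij}+\frac\I2C_{ij}$ are compressions
of $\Gamma$ and $C$. From now on $\Gamma_{xy}$ and $C_{xy}$ denote their
blocks, whose trace norms are at most $\gamma(x,y)$ and $\kappa(x,y)$. We have
$[X_i,X_j]=\I C_{ij}$ and
\begin{equation}\label{eq-d}
\sum_{j\in x}\|B_j\|^2\le1,\qquad
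\Big(\sum_{j\in x}d_j^2\Big)^{1/2}\le\eps^2,\qquad\text{where}\quad
d_j=\sum_i|C_{ij}|\,\|B_i\| .
\end{equation}
Indeed, the indices $i\in y$ contribute to $(d_j)_{j\in x}$ a vector whose norm
is at most the Hilbert--Schmidt norm of $C_{xy}$, and we sum over $y$ using
\ref{A3}.

\subsection{Commuting field variables}

The $X_j$ do not commute, so they have no joint distribution. We remedy this
with an auxiliary field, which is not coupled to anything.

\begin{lem}\label{lem-aux}
There are field operators $X_j'$ on a second Fock space, with vacuum $\chi'$,
whose two-point matrix is $\Delta=\Gamma'-\frac\I2C$. Here
$\Gamma'=\bigoplus_x\Gamma'_x$ is real, nonnegative and block diagonal, and
\begin{equation}\label{eq-aux}
\tr\Gamma'_x\le\frac{\eps^2}2,\qquad\sum_y\|\Delta_{xy}\|_1\le\eps^2 .
\end{equation}
\end{lem}

\Proof
Put $\Gamma'_x=\frac12\sum_y|C_{yx}|$, where $|T|=(T^*T)^{1/2}$. The polar
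decomposition gives
$2|\langle u,Tv\rangle|\le\langle u,|T^*|u\rangle+\langle v,|T|v\rangle$. We
apply this to each block and use $C_{xy}^*=-C_{yx}$, to get
$|\langle u,Cu\rangle|\le2\langle u,\Gamma'u\rangle$ for all complex $u$. Thus
the Hermitian matrix $\Delta$ is nonnegative, and
$\Delta_{ij}=\frac12\langle f_i',f_j'\rangle$ for suitable vectors $f_j'$. Set
$X_j'=\phi(f_j')$. The first bound in \eqref{eq-aux} follows from \ref{A3}. The
second follows from $\|\Delta_{xx}\|_1=\tr\Delta_{xx}=\tr\Gamma_x'$ and
$\|\Delta_{xy}\|_1\le\frac12\kappa(x,y)$ for $y\ne x$.
\finpro

We adjoin the second Fock space and denote by $\Psi_0$ the total initial
vector, which now contains the factor $\chi\otimes\chi'$. This does not affect
the outcome. Since $[X_i',X_j']=-\I C_{ij}$, the Weyl relations show that the
self-adjoint operators
\[
Y_j=X_j+X_j'=\phi(f_j\oplus f_j')
\]
commute strongly. In the state $\Psi_0$ they form a centered Gaussian vector
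with covariance $\Gamma+\Gamma'$. We write $Y_x=(Y_j)_{j\in x}$ and denote by
$|Y_x|$ its Euclidean norm. For $L,S\subset\Lambda$ we introduce the spectral
projections
\begin{gather*}
\Pi_L=1\big(\{x:|Y_x|>\eta\}=L\big),\qquad
P_S=1\big(|Y_x|\le\eta\text{ for all }x\in S\big),\\
Q_S(r)=1\big(|Y_x|>r\text{ for all }x\in S\big).
\end{gather*}

\subsection{Exact expression of the evolution operator}

The first part of the next lemma is the analogue for a circuit of the formula
for the dynamical phase operator in \cite[Section 3.2]{JMS}.

\begin{lem}\label{lem-history}
Let $b=(b_j)$ run over the finitely many sequences in which $b_j$ is an
eigenvalue of $B_j$. There are bounded operators $M_b$ on $\Hh_S\otimes\Hh_E$
such that
\begin{equation}\label{eq-history}
U=\sum_bM_b\otimes W_b,\qquad W_b=W\Big(-\sum_jb_jf_j\Big).
\end{equation}
Moreover, for every $S\subset\Lambda$,
\begin{equation}\label{eq-shift}
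\|Q_S(\eta)U\Psi_0\|\le\|Q_S(\eta-\eps^2)\Psi_0\| .
\end{equation}
\end{lem}

\Proof
On the eigenspace of $B_j$ with eigenvalue $b_j$, the kick $K_j$ acts as
$W(-b_jf_j)$. Inserting the spectral decompositions and using \eqref{eq-Weyl}
gives \eqref{eq-history}, with the phases absorbed in $M_b$. Next,
\[
W_b^*Y_jW_b=Y_j-\sum_ib_iC_{ij} .
\]
By \eqref{eq-d}, each $W_b$ therefore translates each $Y_x$ by a vector of norm
at most $\eps^2$. Hence $Q_S(\eta)W_b=Q_S(\eta)W_bQ_S(\eta-\eps^2)$. This
identity is linear in $W_b$, so it holds with $U$ in place of $W_b$. As $U$ is
unitary, \eqref{eq-shift} follows.
\finpro

\subsection{Sparse sets}

For $0\le j\le k$, a \emph{$j$-block} is the set of physical locations which
arise from one location of $\Cc_{7j}$ by taking rectangles $7j$ times. We
identify the block with that location. There are $N$ disjoint $k$-blocks, and
each $j$-block with $j\ge1$ is a disjoint union of at most $A$ blocks of level
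$j-1$. A set $F\subset\Lambda$ \emph{spoils} a $0$-block if it contains it, and
it spoils a $j$-block if it spoils at least two of its $(j-1)$-blocks. Following
\cite{AB}, we call $F$ \emph{sparse} if it spoils no $k$-block.

\begin{lem}\label{lem-two}
If $F'$ and $F''$ are sparse, then every $F_0\subset F'\cup F''$ is good.
\end{lem}

\Proof
For $x\in\Cc_j$, let $\Nn(x)$ be the set of locations reached from $x$ by at
most two steps backwards along the qubits. A location has at most two immediate
predecessors and two immediate successors. So $|\Nn(x)|\le7$, and each location
belongs to at most $7$ of the sets $\Nn(x)$.

Let $y$ lie in the extended rectangle of $x$. Then $y$ lies in the rectangle of
$x$ or of an immediate predecessor of $x$. By the property of rectangles stated
in Section~\ref{sec-circuit}, two consecutive steps cannot both cross the
boundary of a rectangle. Consequently,
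\begin{equation}\label{eq-nest}
\text{every element of $\Nn(y)$ lies in the rectangle of an element of $\Nn(x)$.}
\end{equation}

We claim that if $x\in F_{7j}$, then some $j$-block in $\Nn(x)$ is spoiled by
$F'$ or by $F''$. This is clear for $j=0$. For $j\ge1$, seven applications of
Proposition~\ref{prop-AGP}(i) produce $128$ distinct elements $y$ of
$F_{7(j-1)}$. By induction, each $\Nn(y)$ contains a $(j-1)$-block spoiled by
$F'$ or by $F''$. A block occurs at most $7$ times, so we obtain at least $19$
distinct ones. By \eqref{eq-nest}, used seven times, all of them lie inside the
at most $7$ blocks of $\Nn(x)$. Since $19>2\cdot7$, two of them lie in the same
$j$-block and are spoiled by the same set. This proves the claim. For $j=k$ it
gives $F_{7k}=\emptyset$.
\finpro

The next lemma is a version of the inclusion-exclusion argument of \cite{AGP}.

\begin{lem}\label{lem-IE}
Suppose $N2^{-2^k}\le1$. There are integers $\mu_S$, $S\subset\Lambda$, such
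that for all $F\subset\Lambda$,
\[
1(F\text{ is not sparse})=\sum_{S\subset F}\mu_S,\qquad\text{and}\qquad
\sum_S|\mu_S|\,(2\eta)^{|S|}\le N2^{-2^k}.
\]
\end{lem}

\Proof
For variables $u_i\in\{0,1\}$ one has
\[
1\Big(\sum_iu_i\ge2\Big)=\sum_{|I|\ge2}(-1)^{|I|}(|I|-1)\prod_{i\in I}u_i .
\]
By iteration, the indicator that $F$ spoils a given $j$-block is a polynomial
in the variables $1(x\in F)$. It is multilinear because sub-blocks are
disjoint. Replace its coefficients by their moduli and all variables by
$2\eta$, and let $a_j$ be the largest resulting value over the $j$-blocks. Then
$a_0=1/(2A^2)$ and, as long as $Aa_{j-1}\le1$,
\[
a_j\le\sum_{m\ge2}\frac{m-1}{m!}(Aa_{j-1})^m\le(Aa_{j-1})^2 .
\]
Thus $A^2a_j\le2^{-2^j}$ for all $j$. Finally, the indicator that $F$ is not
sparse is $1-\prod(1-u)$, where $u$ runs over the indicators of the $N$ blocks
of level $k$. The sum to be estimated is therefore at most
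$(1+a_k)^N-1\le2Na_k\le N2^{-2^k}$.
\finpro

\subsection{Expansion of the final state}

Write each noise factor $G$ of $U$ as $1+(G-1)$ and multiply out. This gives
$U=\sum_{F\subset\Lambda}U_F$, where $U_F$ collects the terms in which $F$ is
exactly the set of locations carrying at least one factor $G-1$. We set
\[
E(S)=\sum_{F\supset S}U_F,\qquad\Pi=\sum_{L\text{ sparse}}\Pi_L .
\]

\begin{prop}\label{prop-lead}
If $N2^{-2^k}\le1$, then
\begin{equation}\label{eq-lead}
\err\le\|(1-\Pi)U\Psi_0\|+\sum_S|\mu_S|\,\|P_SE(S)\Psi_0\| .
\end{equation}
\end{prop}

\Proof
Let $\Hh'$ be the tensor product of $\Hh_E$ and the two Fock spaces. By
Proposition~\ref{prop-AGP}(ii), every unit vector of $\Gg\otimes\Hh'$ yields
the distribution $\pi$. The trace distance between a unit vector and its
normalized projection onto a subspace equals its distance to that subspace.
Hence $\err\le\operatorname{dist}(U\Psi_0,\Gg\otimes\Hh')$. Consider
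\[
\Psi_{\rm g}=\sum_{L\text{ sparse}}\ \sum_{F:\ F\setminus L\text{ sparse}}
\Pi_LU_F\Psi_0 .
\]
Every $F$ in this sum is good by Lemma~\ref{lem-two}. Expanding the factors
$G-1$ in Pauli matrices shows that $U_F\Psi_0\in\Gg\otimes\Hh'$. Since $\Pi_L$
acts on $\Hh'$ only, $\Psi_{\rm g}\in\Gg\otimes\Hh'$. By Lemma~\ref{lem-IE},
\begin{align*}
\Pi U\Psi_0-\Psi_{\rm g}
&=\sum_{L\text{ sparse}}\ \sum_F\ \sum_{S\subset F\setminus L}\mu_S\,\Pi_LU_F\Psi_0\\
&=\sum_S\mu_S\sum_{L\text{ sparse},\ L\cap S=\emptyset}\Pi_LE(S)\Psi_0
=\Pi\sum_S\mu_SP_SE(S)\Psi_0 .
\end{align*}
The triangle inequality gives \eqref{eq-lead}.
\finpro

\section{Contribution of the small fields}\label{sec-small}

The proofs in \cite{AGP,AKP,NP} bound $\|E(S)\Psi_0\|$ by the $|S|$-th power of
a small number. For an unbounded field with long-range correlations, this norm
is affected by rare configurations in which the field is large throughout $S$.
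The projection $P_S$ in \eqref{eq-lead} removes them, and the following
estimate does not use \ref{A2} at all.

\begin{prop}\label{prop-small}
For every $S\subset\Lambda$,
\[
\|P_SE(S)\Psi_0\|\le\big(\eta+\sqrt2\,\eps+\eps^2+\eps\big)^{|S|}\le(2\eta)^{|S|}.
\]
\end{prop}

\Proof
There are four steps. All factors below preserve the dense subspace spanned by
the vectors obtained from $v\otimes\chi\otimes\chi'$,
$v\in\Hh_S\otimes\Hh_E$, by applying Weyl operators and polynomials in the
fields. Operator identities are meant on this subspace.

\medskip
\noindent{\bf STEP 1: The first fault at each location.}
Sort the terms of $E(S)$ according to the earliest factor $G-1$ at each
$x\in S$. Then $E(S)$ is a sum over the choices of one noise factor $G_x$ of
each $x\in S$. The corresponding term is obtained from $U$ by deleting the
noise factors of $x$ which precede $G_x$ and replacing $G_x$ by $G_x-1$. If
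$G_x$ is one of the $n$ factors built from $V_x$, then $\|G_x-1\|\le\eps/n$. If
$G_x=K_j$, we write
\[
K_j-1=-\I\int_0^1K_j^sB_jX_j\,\D s,\qquad K_j^s=\E^{-\I sB_j\otimes X_j},
\]
and put $j_x=j$. For fixed integration variables, each term is a product of
fields $X_{j_x}$, of bounded operators on $\Hh_S\otimes\Hh_E$, and of unitaries
$K_i^s$ with $0\le s\le1$. Each index $i$ occurs at most once among these
unitaries.

\medskip
\noindent{\bf STEP 2: Moving the fields.}
Take the leftmost field $X_j$ in such a product and write $X_j=Y_j-X_j'$. The
operator $X_j'$ commutes with all the factors just listed, and we move it to
their right. We move $Y_j$ to their left, using
\[
K_i^sY_j=Y_jK_i^s+sC_{ij}B_iK_i^s .
\]
In each commutator term the field has disappeared and a bounded factor
$sC_{ij}B_i$ has been inserted. The norms of these factors add up to at most
$d_j$. We repeat this with the next field, never moving an operator past one
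that was moved earlier.

At the end, each $x\in S$ has contributed a field $Y_{j_x}$ on the left, a
field $X'_{j_x}$ on the right, a commutator, or a factor built from $V_x$. This
defines a partition $S=S_Y\cup S_X\cup S_C\cup S_V$. We carry out the integrals
and the sums attached to $S_C$ and $S_V$, using
$\sum_{j\in x}\|B_j\|d_j\le\eps^2$, which follows from \eqref{eq-d}. Then
$E(S)\Psi_0$ is the sum over all partitions of
\begin{equation}\label{eq-ordered}
\sum_{\bi,\bj}Y_\bi\,T_{\bi\bj}\,X'_\bj\,\Psi_0,\qquad
\|T_{\bi\bj}\|\le\eps^{2|S_C|+|S_V|}\,\beta_\bi\,\beta_\bj .
\end{equation}
Here $\bi=(j_x)_{x\in S_Y}$ and $\bj=(j_x)_{x\in S_X}$. The operators $Y_\bi$
and $X'_\bj$ are the corresponding products of fields, the latter in an order
which depends on $\bj$ only. The numbers $\beta_\bi$ and $\beta_\bj$ are the
corresponding products of the norms $\|B_{j_x}\|$. By \eqref{eq-d},
$\sum_\bi\beta_\bi^2\le1$ and $\sum_\bj\beta_\bj^2\le1$.

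\medskip
\noindent{\bf STEP 3: The auxiliary fields.}
We show that
\begin{equation}\label{eq-Wick}
\sum_\bj\|X'_\bj\chi'\|^2\le(2\eps^2)^{|S_X|}.
\end{equation}
By Wick's theorem, $\|X'_\bj\chi'\|^2$ is a sum over the pairings of two copies
of $S_X$. A pair $\{x,y\}$ gives a factor of modulus $|\Delta_{j_xj_y}|$,
whatever the order of the two fields. Identifying the copies turns a pairing
into a disjoint union of cycles on $S_X$. Now sum over $\bj$. A cycle of length
one gives $\tr\Delta_{xx}=\|\Delta_{xx}\|_1$. A longer cycle gives the trace of
a product of at least two matrices with entries $|\Delta_{ij}|$. This is at
most the product of their Hilbert--Schmidt norms, hence at most the product of
the norms $\|\Delta_{xy}\|_1$ along the cycle. The left side of
\eqref{eq-Wick} is thus bounded by
\[
\sum_{\text{pairings}}\ \prod_{\text{pairs }\{x,y\}}\|\Delta_{xy}\|_1 .
\]
We sum successively over the partner of the first unpaired point. By
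\eqref{eq-aux}, each of the $|S_X|$ sums is at most $2\eps^2$. This proves
\eqref{eq-Wick}.

\medskip
\noindent{\bf STEP 4: Conclusion.}
Put $v_\bi=\sum_\bj T_{\bi\bj}X'_\bj\Psi_0$. By \eqref{eq-ordered},
\eqref{eq-Wick} and the Cauchy--Schwarz inequality,
\[
\Big(\sum_\bi\|v_\bi\|^2\Big)^{1/2}\le\eps^{2|S_C|+|S_V|}(\sqrt2\,\eps)^{|S_X|}.
\]
The operators $P_SY_\bi$ are bounded and self-adjoint, and
\[
\sum_\bi(P_SY_\bi)^2=P_S\prod_{x\in S_Y}|Y_x|^2\le\eta^{2|S_Y|}.
\]
Hence $\|\sum_\bi P_SY_\bi v_\bi\|\le\eta^{|S_Y|}(\sum_\bi\|v_\bi\|^2)^{1/2}$.
Summing over the partitions gives the first inequality of the Proposition. The
second holds since $\eps\le\eta/5$.
\finpro

\section{Contribution of the large fields}\label{sec-large}

This section establishes the following bound on the first term of
\eqref{eq-lead}.

\begin{prop}\label{prop-large}
One has $\|(1-\Pi)U\Psi_0\|^2\le N2^{-2^h}$.
\end{prop}

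The probability that the field is large throughout a set $S$ need not be
exponentially small in $|S|$. We show that it is so when $S$ is weakly
correlated, and that every set which is not sparse contains a large weakly
correlated subset, taken from a short list.

\subsection{Weakly correlated subsets}

Let $w$ be a symmetric matrix on $\Lambda$ with nonnegative entries. We call
$S\subset\Lambda$ \emph{$w$-light} if
\[
\sum_{x,y\in S}w(x,y)\le2\,|w|_p\,|S| .
\]

\begin{lem}\label{lem-thin}
Let $\nu$ and $h$ be given by \eqref{eq-nu}. Let $L$ be a random subset of
$\Lambda$ such that $\proba(S\subset L)\le(\frac12A^{-2\nu})^{|S|}$ for every
$w$-light set $S$. Then
\[
\proba(L\text{ is not sparse})\le N2^{-2^h}.
\]
\end{lem}

\Proof
Consider a realization of $L$ which spoils a given $k$-block. That block is the
root of a full binary tree of nested blocks, whose vertices at height $j$ are
$j$-blocks and whose $2^k$ leaves are distinct elements of $L$. Label the two
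children of each vertex by $0$ and $1$. We prune this tree at random. At the
heights $\nu,2\nu,\dots,h\nu$ we keep both children. At every other vertex of
positive height we keep one child, chosen uniformly and independently. The
leaves still connected to the root form a set $S\subset L$ with $2^h$ elements
$x_u$, labelled by the choices $u\in\{0,1\}^h$ made at the branching heights.

Fix $u$ and $1\le i\le h$. There are $2^{i-1}$ labels $u'$ whose path separates
from that of $u$ at height $i\nu$. Below the point of separation, the path of
$u'$ makes $i(\nu-1)$ random choices, which are independent of $x_u$. Given
$x_u$, the leaf $x_{u'}$ is therefore uniformly distributed on a set of
$2^{i(\nu-1)}$ locations. By H\"older's inequality and $\nu-1\ge2p$,
\[
\mean\,w(x_u,x_{u'})\le|w|_p\,2^{-i(\nu-1)/p}\le|w|_p\,4^{-i}.
\]
The diagonal terms are at most $|w|_p$, so
\[
\mean\sum_{x,y\in S}w(x,y)\le2^h|w|_p\Big(1+\sum_{i\ge1}2^{i-1}4^{-i}\Big)
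=\tfrac32\,|w|_p\,2^h .
\]
Hence some pruning gives a $w$-light set $S\subset L$.

All pruned trees have the same shape, with
$k-h\nu+\nu(2+\dots+2^h)\le2\nu2^h$ edges. Such a tree is specified by choosing
one of at most $A$ sub-blocks for each edge. So $S$ belongs to a family of at
most $A^{2\nu2^h}$ sets, which depends on the $k$-block but not on $L$. The
union bound over the light members of this family and over the $N$ blocks gives
the result.
\finpro

\subsection{Gaussian estimate}

\Proofof{Proposition~\ref{prop-large}}
Let $L$ be the random set with distribution $\|\Pi_LU\Psi_0\|^2$. We have to
bound the probability that $L$ is not sparse. Let $S\neq\emptyset$ be
$\gamma$-light. By \eqref{eq-shift},
\[
\proba(S\subset L)=\|Q_S(\eta)U\Psi_0\|^2
\le\proba\big(Z\ge(\eta-\eps^2)|S|\big),\qquad Z=\sum_{x\in S}|Y_x| ,
\]
where on the right $Y$ is a centered Gaussian vector with covariance
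$\Gamma+\Gamma'$. We have $Z=\sup_u\langle u,Y\rangle$, the supremum being over
the vectors supported in $S$ with $|u_x|\le1$ for all $x$. The
Borell--Tsirelson--Ibragimov--Sudakov inequality \cite[Theorem 2.1.1]{AT}
states that
\[
\proba(Z\ge\mean Z+r)\le\E^{-r^2/(2v)}\quad(r>0),\qquad
v=\sup_u\mean\langle u,Y\rangle^2 .
\]
By \ref{A2} and \eqref{eq-aux}, $\mean|Y_x|^2\le\frac32\eps^2$, so
$\mean Z\le\sqrt{3/2}\,\eps|S|$. Since $S$ is light and $\Gamma'$ is block
diagonal,
\[
v\le\sum_{x,y\in S}\gamma(x,y)+\frac{\eps^2}2|S|\le\frac52\,\eps^2|S| .
\]
As $\eps\le\eta/5$, we may take $r=\eta|S|/2$, and we obtain
\[
\proba(S\subset L)\le\exp\Big(-\frac{\eta^2|S|}{20\,\eps^2}\Big)\le A^{-9p|S|}
\le\Big(\frac12A^{-2\nu}\Big)^{|S|}.
\]
Here we used \eqref{eq-eta}, $\eps\le\eps_0/\sqrt p$ and $2\nu+1\le9p$. It
remains to apply Lemma~\ref{lem-thin} with $w=\gamma$.
\finpro

\subsection{End of the proof of Theorem \ref{thm-1}}

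If $N2^{-2^h}>1$ there is nothing to prove. Otherwise $N2^{-2^k}\le1$, and we
insert Propositions~\ref{prop-small} and~\ref{prop-large} and
Lemma~\ref{lem-IE} into \eqref{eq-lead}:
\[
\err\le\big(N2^{-2^h}\big)^{1/2}+N2^{-2^k}\le2\big(N2^{-2^h}\big)^{1/2}.
\]
This bound does not depend on the number $n$ of slices, and we let
$n\to\infty$.
\finpro

\section{Randomized circuits}\label{sec-random}

We turn to the model of Section~\ref{sec-random-model}, under the hypotheses of
Theorem~\ref{thm-2}. The displacement of the field is no longer small for every
history of the qubits. After randomization, however, the histories are weighted
uniformly, and the displacement is a sum with independent signs.

\subsection{Exact distribution of the faults}

In case \ref{R1}, fix an eigenvalue $s_c=\pm1$ of $\sigma^3_c$ for each cell.
The reservoir then evolves with the Hamiltonian $\phi(g(t))$, where
$g(t)=\sum_{c:\,t\in I_c}s_cf_c(t)$. As in \cite[Section 3.2]{JMS}, its
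propagator is
\begin{equation}\label{eq-Phi}
\Phi(s)=\E^{\I\zeta(s)}\,W\Big(-\sum_cs_c\bar f_c\Big),\qquad
\zeta(s)=\frac12\iint_{\tau<t}\im\langle g(\tau),g(t)\rangle\,\D\tau\,\D t ,
\end{equation}
with $\bar f_c=\int_{I_c}f_c(t)\,\D t$. The $L^1$ norm of a kernel on a unit
square is at most its trace norm. Therefore
\begin{equation}\label{eq-theta}
\zeta(s)=\mathrm{const}+\sum_{\{c,c'\}}\theta_{cc'}s_cs_{c'},\quad
|\theta_{cc'}|\le\tfrac12\kappa(c,c'),\quad
|\im\langle\bar f_c,\bar f_{c'}\rangle|\le\kappa(c,c').
\end{equation}
Expand $\Phi(s)\chi=\sum_F\big(\prod_{c\in F}s_c\big)\,\xi_F$ over the sets $F$
of cells. Without the random pulses, the final vector is
$\sum_F\psi_F\otimes\xi_F$, where $\psi_F$ is the final vector of the circuit
with $\sigma^3$ inserted at the cells of $F$.

In case \ref{R2}, attach a separate qubit to each cell. Let $U$ be the tensor
product of the propagators of the successive time steps, acting on these
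qubits. Expand $U=\sum_Pu_PP$ over Pauli strings. Without the pulses, the final
vector is $\sum_Pu_P\psi_P$, where $\psi_P$ is obtained by inserting $P_c$ at
each cell $c$.

The pulses multiply each term of these sums by a random sign, and the signs of
two different Pauli strings are uncorrelated. Averaging thus removes all cross
terms from the final density matrix. The noise is equivalent to the insertion
of a random Pauli string, with probabilities $\|\xi_F\|^2$ or $|u_P|^2$. These
add up to one by Parseval's identity. In both cases we denote by $F$ the set of
cells where the string is not the identity.

\subsection{Estimation of the fault probabilities}

Let $w=\gamma+\kappa+\kappa^2$, where $\kappa^2$ is the matrix square. The
matrix $\kappa$ maps $\ell^1$ to $\ell^q$ and $\ell^{q/(q-1)}$ to $\ell^\infty$
with norm at most $|\kappa|_q$. By the Riesz--Thorin theorem it maps $\ell^q$ to
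$\ell^{q/(2-q)}$ with the same bound. Applying this to the columns of $\kappa$
gives $|\kappa^2|_p\le\eps^4$. Since $p\ge q$, we get
\begin{equation}\label{eq-w}
|w|_p\le3\eps^2 .
\end{equation}

\begin{prop}\label{prop-random}
Let $S$ be a nonempty set of cells such that
$w_S\equiv\sum_{c,c'\in S}w(c,c')\le12\eps^2|S|$. Then
$\proba(S\subset F)\le(150\,\eps)^{|S|}$.
\end{prop}

\Proof
Let $m=\lceil|S|/2\rceil$, so that $2(m-1)<|S|\le2m$. As $24\eps\le1$,
\begin{equation}\label{eq-six}
w_S+\sqrt{m\,w_S}\le24\eps^2m+\sqrt{24}\,\eps m\le6\eps m .
\end{equation}
We shall use the following fact. If $Z$ is a linear combination of independent
random signs and centered Gaussian variables, with variance $v$, then its even
moments are at most the Gaussian ones, so that
\begin{equation}\label{eq-Khintchine}
\mean Z^{2m}\le(2m-1)!!\,v^m\le(mv)^m .
\end{equation}

\medskip
\noindent{\bf Case \ref{R1}.}
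Split the Weyl operator in \eqref{eq-Phi} by means of \eqref{eq-Weyl}. This
gives $\Phi(s)=\Phi_0\,\E^{\I\Theta(s)}$, where $\Phi_0$ is unitary and
depends only on the signs outside $S$, and
\[
\Theta(s)=\sum_{\{c,c'\}\subset S}\theta_{cc'}s_cs_{c'}
+\sum_{c\in S,\ c'\notin S}\tilde\theta_{cc'}s_cs_{c'}
-\phi\Big(\sum_{c\in S}s_c\bar f_c\Big).
\]
By \eqref{eq-theta}, $|\tilde\theta_{cc'}|\le\kappa(c,c')$. Let $\mean_S$ and
$\mean_{S^c}$ denote the uniform averages over the signs inside and outside
$S$. Parseval's identity gives
\[
\proba(S\subset F)=\mean_{S^c}\Big\|\mean_S\Big[\prod_{c\in S}s_c\;
\E^{\I\Theta(s)}\chi\Big]\Big\|^2 .
\]
For $r<m$, the vector $\Theta(s)^r\chi$ is a polynomial of degree less than
$|S|$ in the signs inside $S$, so it does not contribute to the inner average.
We may thus subtract from the exponential its Taylor polynomial of degree
$m-1$. The spectral theorem and Jensen's inequality yield
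\[
\proba(S\subset F)\le\frac1{(m!)^2}\,\mean_S\mean_{S^c}\|\Theta(s)^m\chi\|^2 .
\]
Fix the signs inside $S$. The first term of $\Theta$ is then a constant of
modulus at most $w_S$. The second is a combination of independent signs, with
variance at most
\begin{equation}\label{eq-variance}
\sum_{c'}\Big(\sum_{c\in S}\kappa(c,c')\Big)^2=\sum_{c,c''\in S}\kappa^2(c,c'').
\end{equation}
In the state $\chi$, the third is an independent Gaussian variable with
variance at most $\sum_{c,c'\in S}\gamma(c,c')$. By \eqref{eq-Khintchine},
Minkowski's inequality and \eqref{eq-six},
$\mean_{S^c}\|\Theta(s)^m\chi\|^2\le(6\eps m)^{2m}$. Since $m!\ge(m/\E)^m$, we
obtain $\proba(S\subset F)\le(6\E\eps)^{2m}$.

\medskip
\noindent{\bf Case \ref{R2}.}
Shift all time steps to $[0,1]$. Then $U$ is the propagator of
$H_0(t)+H_1(t)$, where $H_1$ contains the pairs that meet $S$. Let
$\|\cdot\|_{(r)}$ be the Schatten norms for the normalized trace. The Pauli
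strings are orthonormal for $\|\cdot\|_{(2)}$, and $\proba(S\subset F)^{1/2}$
is the norm of the projection of $U$ onto the strings which are nontrivial
throughout $S$.

Iterate Duhamel's formula $m$ times with $H_1$ as the perturbation. The
propagator of $H_0$ acts trivially on $S$. So a term of order $r<m$ is a
combination of strings which are nontrivial on at most $2r<|S|$ cells of $S$,
and its projection vanishes. The remainder is an integral, over a simplex of
volume $1/m!$, of a product of unitaries and $m$ factors $H_1$. By H\"older's
inequality for Schatten norms,
\[
\proba(S\subset F)^{1/2}\le\frac1{m!}\,\sup_t\|H_1(t)\|_{(2m)}^m .
\]
The pairs inside $S$ contribute at most $9w_S$ to $\|H_1(t)\|_{(2m)}$. For each
of the nine values of $(a,b)$, the operators in the sum
$\sum_{c\in S,\,c'\notin S}J^{ab}_{cc'}(t)\sigma_c^a\sigma_{c'}^b$ commute, and
under the normalized trace the $\sigma^a_c$ and $\sigma^b_{c'}$ are independent
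signs. Conditioning on the signs in $S$ and using \eqref{eq-Khintchine} and
\eqref{eq-variance}, we bound the norm of this sum by $\sqrt{m\,w_S}$. By
\eqref{eq-six}, $\|H_1(t)\|_{(2m)}\le54\eps m$, and therefore
$\proba(S\subset F)\le(54\E\eps)^{2m}$.

In both cases the Proposition follows, since $54\E\eps\le150\eps\le1$ and
$2m\ge|S|$.
\finpro

\subsection{Proof of Theorem \ref{thm-2}}

Let $L$ be the set of locations which have a cell in $F$. For locations $x,y$,
let $\bar w(x,y)$ be the maximum of $w(c,c')$ over their cells. A location has
at most two cells, so $|\bar w|_p\le6\eps^2$ by \eqref{eq-w}. Let
$S\subset\Lambda$ be $\bar w$-light. Each of the at most $2^{|S|}$ ways of
choosing one cell in every location of $S$ gives a set to which
Proposition~\ref{prop-random} applies. Hence
\[
\proba(S\subset L)\le(300\,\eps)^{|S|}\le\big(\tfrac12A^{-2\nu}\big)^{|S|}.
\]
By Lemma~\ref{lem-thin}, $L$ is sparse except with probability $N2^{-2^h}$. The
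same holds for the set $F'$ of faulty operations, by the same lemma with $w=0$.
If both sets are sparse, then $L\cup F'$ is good by Lemma~\ref{lem-two}, and
the outcome has the distribution $\pi$ by Proposition~\ref{prop-AGP}.
\finpro

\section{Thermal reservoirs and counterexamples}\label{sec-examples}

\subsection{Proof of Corollary \ref{cor-examples}}

In the Araki--Woods representation \cite{AW}, a thermal state is the vacuum of
a Fock space; see also \cite[Section 6]{JMS}. So we only need to estimate
correlation functions. At inverse temperature $\beta\in(0,\infty]$, the
two-point function at a single site is
\[
\Gamma(t)+\frac\I2C(t)=\lambda^2\int_0^\infty\omega^s\E^{-\omega/\omega_D}
\Big(\coth\frac{\beta\omega}2\,\cos\omega t-\I\sin\omega t\Big)\D\omega .
\]
We use $\coth(\beta\omega/2)=1+2\sum_{n\ge1}\E^{-n\beta\omega}$ and
$\int_0^\infty\omega^s\E^{-\omega(a+\I t)}\D\omega
=\mathrm{const}\,(a+\I t)^{-s-1}$. With constants independent of $\lambda$ and
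of the circuit, this gives
\begin{equation}\label{eq-decay}
|\Gamma|+|\partial_t\Gamma|\lesssim\lambda^2(1+|t|)^{-s},\qquad
|C|+|\partial_tC|\lesssim\lambda^2(1+|t|)^{-1-s}.
\end{equation}

(i) By \eqref{eq-trace} and \eqref{eq-decay}, we have
$|\gamma|_p+|\kappa|_1\lesssim\lambda^2$ for any $p>\max\{1,1/s\}$, and
Theorem~\ref{thm-1} applies. For $s<1$ and $\beta<\infty$, the Fourier
transform of $\Gamma$ is unbounded, so $\Gamma$ is not integrable and
\eqref{eq-NP} fails for long computations.

(ii) The same argument applies, with $p>\max\{1,(D+1)/\alpha\}$.

(iii) For two sites at distance $r\ge1$, the angular integration multiplies the
spectral density by
$\sin(\omega r)/(\omega r)=\frac1{2r}\int_{-r}^r\E^{\I\omega u}\D u$. Thus
\[
\Gamma(r,t)=\frac1{2r}\int_{t-r}^{t+r}\Gamma(u)\,\D u,\qquad
C(r,t)=\frac1{2r}\int_{t-r}^{t+r}C(u)\,\D u .
\]
The function $C$ is odd, so by \eqref{eq-decay} its primitive
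$\int_{-\infty}^uC$ is $O(\lambda^2(1+|u|)^{-s})$ for both signs of $u$. With
$s'=\min\{s,1/2\}$ we obtain
\begin{align*}
|\Gamma(r,t)|+|\partial_t\Gamma(r,t)|&\lesssim\lambda^2(1+r+|t|)^{-s'},\\
|C(r,t)|+|\partial_tC(r,t)|&\lesssim\lambda^2\,r^{-1}\big(1+\big||t|-r\big|\big)^{-s}.
\end{align*}
Summing over integer times and over the sites of the line, we find
$|\kappa|_q\lesssim\lambda^2$ for $q>\max\{1,1/s\}$ and
$|\gamma|_p\lesssim\lambda^2$ for $p>2/s'$. Since $s>1/2$ we may take $q<2$,
and Theorem~\ref{thm-2} applies. On the other hand, the Fourier transform at
$\omega=1$ shows that $\int|C(r,t)|\,\D t\gtrsim\lambda^2|\sin r|/r$. This is
not summable over $r$, so \eqref{eq-NP} fails for large circuits.

(iv) We have $|\kappa|_q\lesssim\lambda$ for $\max\{1,D/z\}<q<2$, and
Theorem~\ref{thm-2} applies.
\finpro

\subsection{Proof of Proposition \ref{prop-sharp}}

For (i) and (ii), take the ideal circuit which prepares $|0\rangle$ and
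measures it. Its encoding ends with the measurement of $M=7^{7k}$ qubits.
Applying $\sigma^1$ to all of them flips the decoded bit, because the all-ones
word is a Hamming codeword of odd weight. All couplings that are not mentioned
are zero.

(i) At each of the $M$ measurement locations, couple $\sigma^1$ to the same
field $\phi(f)$, with $\|f\|^2=2\eps^2$. Then $\kappa=0$ and $\gamma\le\eps^2$.
The field acts as a Gaussian random variable $\xi$, and the event
$|\xi-\pi/2|\le\eps_0$ has a positive probability which does not depend on $k$.
On this event, the noise is the flip of all qubits composed with the bounded
noise $V_x=(\xi-\pi/2)\sigma^1$. By Theorem~\ref{thm-1} with $p=1$, the outcome
is then wrong with probability tending to one.

(ii) Let $e$ be a unit vector, $Q=\phi(e)$, $P=\phi(\I e)$ and
$a=\sqrt{\pi/(2M)}$. At the preparation location of each of the $M$ qubits,
couple $aP$ to the reflection that fixes the prepared state. At its measurement
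location, couple $aQ$ to $\sigma^1$. All entries of $\gamma$ and $\kappa$ are
at most $a^2$, and $2M$ locations are involved, so
$|\gamma|_q+|\kappa|_q=O(M^{1/q-1})$. The preparation locations leave the
qubits unchanged and apply $\E^{-\I MaP}$ to the reservoir, which shifts $aQ$
by $\pi/2$. The noise is therefore equivalent to the flip of all qubits
composed with the coupling to $aQ$ alone. For the latter, $\kappa=0$ and
$|\gamma|_2\to0$. By Theorem~\ref{thm-1}, the outcome is wrong with probability
tending to one.

(iii) During the first half of the time step, couple each pair of qubits by
$\pm J_M\,\sigma^3\sigma^3$, with independent uniform signs. On average, this
applies $\sigma^3\sigma^3$ to each pair independently with probability
$\sin^2(J_M/2)$. The resulting random string in $\integer_2^M$ has even weight,
and its Fourier coefficient at a set of $n$ qubits is $(\cos J_M)^{n(M-n)}$.
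Since $\cos J_M\le\E^{-J_M^2/2}$, its total variation distance from the uniform
distribution on the even strings is at most
\[
\sum_{n=1}^{M-1}\binom Mn(\cos J_M)^{n(M-n)}
\le2\sum_{n\ge1}\big(M\E^{-MJ_M^2/4}\big)^n\longrightarrow0 .
\]
During the second half, do the same with $\sigma^1$. Up to an error which
vanishes in diamond norm, the state is then averaged over the group generated
by all $\sigma^3_c\sigma^3_{c'}$ and $\sigma^1_c\sigma^1_{c'}$. The only Pauli
strings commuting with this group are $1,\Sigma^1,\Sigma^2,\Sigma^3$, so this
average is $\mathcal T$.
\finpro

\end{document}
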